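\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand\bc{\mathbb C}
\newcommand\bq{\mathbb Q}
\newcommand\bp{\mathbb P}
\newcommand\bz{\mathbb Z}
\newcommand\bff{\mathbb F}
\newcommand\cc{\mathcal C}
\newcommand\cd{\mathcal D}
\newcommand\calr{\mathcal R}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm0}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section}

\title[Conjugate curves of degree seven]{Conjugate plane curves of degree seven with non-isomorphic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $d\geq7$ we construct two plane curves of degree $d$, conjugate over $\bq(\sqrt2)$, whose complements have non-isomorphic fundamental groups. The bound is sharp among curves whose group has a non-abelian free quotient. No computer calculation is needed.
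\end{abstract}
\maketitle

Let $\cc\subset\bp^2$ be a reduced complex curve. We call $G(\cc):=\pi_1(\bp^2\setminus\cc)$ the \emph{group} of $\cc$. Applying a field automorphism of $\bc$ to an equation of $\cc$ produces a \emph{conjugate} curve. Conjugate curves have the same combinatorics, and their groups have the same profinite completion. Since Serre \cite{se} it has been known that conjugation may nevertheless change the topology of a variety, and one would like to know in which degree this first happens for plane curves.

Artal, Carmona and Cogolludo \cite[Theorem 2]{acc} found two curves of degree $12$, conjugate over $\bq(\sqrt2)$, which are not related by an orientation-preserving homeomorphism of $\bp^2$. They showed that such a homeomorphism would preserve a certain braid monodromy, and they separated the two monodromies by computer. Later, Shimada \cite{sh} found conjugate sextics with different embedded topology. This degree is the lowest possible, by Degtyarev's classification \cite{deg}.

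\smallbreak
These results do not distinguish the groups. In fact, the sextics on which the example of \cite{acc} is built have isomorphic groups, and so do the conjugate sextics for which Eyral and Oka had conjectured the opposite \cite{ac}. The first conjugate curves with non-isomorphic groups were the arrangements of $12$ lines of Artal, Cogolludo, Guerville-Ball\'e and Marco \cite{acgm}. The lowest degree that we know of in the literature is $11$, reached by Guerville-Ball\'e \cite{gb}, again with lines. Both proofs rest on machine computations of truncated Alexander invariants. We lower the degree to $7$.

\begin{thm0}\label{main}
For $\beta=\pm\sqrt2$, let
\[
F_\beta:=y^4-4(x+z)y^3+\bigl(12xz-4\beta(x^2+z^2)\bigr)y^2-8(x-z)z^2y-4z^4,
\]
and let $\cc_\beta$ be the curve of degree $7$ with equation
\[
(x^2+z^2)(\beta x-5z)\,F_\beta=0.
\]
Then $G(\cc_{\sqrt2})$ and $G(\cc_{-\sqrt2})$ are not isomorphic. Moreover,
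$G(\cc_{\sqrt2})\times\bz^\nu\not\cong G(\cc_{-\sqrt2})\times\bz^\nu$ for every $\nu\geq0$.
\end{thm0}

In particular, the two complements are not even homotopy equivalent. Each curve consists of a quartic with a tacnode and three concurrent lines, so its group maps onto the free group $\bff_2$. For groups with this property we obtain the exact range of degrees.

\begin{thm0}\label{range}
There exist two conjugate curves $\cc,\cc'$ of degree $d$ such that $G(\cc)$ maps onto $\bff_2$ and $G(\cc)\not\cong G(\cc')$ if and only if $d\geq7$. For all such $d$ they can be chosen conjugate over $\bq(\sqrt2)$.
\end{thm0}

Without the condition on free quotients, the only degree left open is~$6$. We have not been able to decide that case. Our method also strengthens the conclusion of \cite[Theorem 2]{acc} for the original curves.

\begin{thm0}\label{twelve}
The two conjugate curves of degree $12$ of \cite{acc} have non-isomorphic groups.
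\end{thm0}

We extract from the group a specialization of the Burau representation of the braid monodromy. The use of this representation to study plane curves goes back to Libgober \cite{li}. An abstract isomorphism need not respect meridians, so Hurwitz moves have to be replaced by arbitrary automorphisms of the free group of the base, that is, by Nielsen moves. For $\cc_\beta$ the monodromy becomes a pair of affine isometries of $\bc^2$, and we attach to its Nielsen class a residue modulo $8$. The residue is well defined because a certain modular curve has genus zero. The relation between Nielsen classes of pairs and modular curves is known, see Chen \cite{chen}. For Theorem \ref{twelve} we use Degtyarev's observation \cite{degh} that an extremal elliptic surface can be recovered from its monodromy group.

\smallbreak
Notation is fixed in \S1. In \S2 we see what the group retains of the braid monodromy. The affine representation is described in \S3 and the invariant in \S4. Theorem \ref{main} is proved in \S5, and Theorems \ref{range} and \ref{twelve} in \S6.

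\section{Settings and definitions}

We follow the conventions of \cite{acc}. The braid group $B_n$ is the fundamental group of the space $X_n$ of $n$-point subsets of $\bc$, with paths composed from left to right. Its generators $\sigma_1,\dots,\sigma_{n-1}$ are the counterclockwise half-twists along the consecutive segments of a simple polygonal arc through the base configuration. It acts on the right on $\bff_n=\langle g_1,\dots,g_n\rangle$ by
\[
g_j^{\sigma_j}=g_{j+1},\qquad g_{j+1}^{\sigma_j}=g_{j+1}g_jg_{j+1}^{-1},\qquad g_k^{\sigma_j}=g_k\quad(k\neq j,j+1).
\]

A reduced curve $\cd\subset\bc^2$ is \emph{horizontal}, of horizontal degree $n$, if it has an equation $f(s,y)=0$ which is monic of degree $n$ in $y$. Let $L_j=\{s=s_j\}$, $j=1,\dots,l$, be the vertical lines which are not transversal to $\cd$. Take a basis $\gamma_1,\dots,\gamma_l$ of $\pi_1(\bc\setminus\{s_1,\dots,s_l\})$ in which $\gamma_j$ is a meridian of $s_j$. The roots of $f$ trace a braid $\tau_j$ along $\gamma_j$.

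Fix $r\leq l$. By the Zariski--van Kampen theorem, the group $G$ of the complement of $\cd\cup L_1\cup\dots\cup L_r$ in $\bc^2$ has the presentation
\[
\bigl\langle g_1,\dots,g_n,\alpha_1,\dots,\alpha_r\ \big|\ 
\alpha_j^{-1}g_k\alpha_j=g_k^{\tau_j}\ (j\leq r),\quad g_k=g_k^{\tau_j}\ (j>r)\bigr\rangle .
\]
(See \cite[\S3]{acc} for $r=l$; putting back $L_j$ kills its meridian $\alpha_j$.) Thus
\begin{equation}\label{zvk}
G=(\bff_n/R)\rtimes\bff_r,
\end{equation}
where $R$ is the least normal subgroup of $\bff_n$ which is stable under $\tau_1^{\pm1},\dots,\tau_r^{\pm1}$ and contains all $g_k^{-1}g_k^{\tau_j}$ with $j>r$.

\section{Braid monodromy and fundamental groups}

Fix $\nu\geq0$, put $\tilde G:=G\times\bz^\nu$, and let $N:=(\bff_n/R)\times\bz^\nu$ be the kernel of the projection $\tilde G\to\bff_r$.

\begin{lema}\label{kernel}
If $\cd$ has fewer than $r$ irreducible components, then $N$ is the kernel of every epimorphism $\tilde G\to\bff_r$.
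\end{lema}

\begin{proof}
Since $r\geq2$, an epimorphism kills the central subgroup $\bz^\nu$. The image of $N$ is a finitely generated normal subgroup of $\bff_r$, so it is trivial or of finite index. It is generated by images of meridians of $\cd$, so its image in $H_1(\bff_r)$ has rank less than $r$. Hence it is trivial. The lemma follows because $\bff_r$ is Hopfian.
\end{proof}

Let $\psi:N\to\bc^*$ be a character which is \emph{invariant} under conjugation by $\tilde G$. The space $H_\psi:=H^1(N;\bc_\psi)$ consists of the maps $c:N\to\bc$ with $c(gg')=c(g)+\psi(g)c(g')$, modulo multiples of $\psi-1$. The group $\tilde G$ acts on it by $(\alpha\cdot c)(g):=c(\alpha^{-1}g\alpha)$, and an element $\alpha\in N$ acts as the scalar $\psi(\alpha)^{-1}$. We obtain a representation
\[
\nabla_\psi:\bff_r\longrightarrow PGL(H_\psi).
\]
The classes of cocycles with values in the ring $\bz[\psi(N)]$ form a submodule of $H_\psi$, which we call its \emph{lattice}. We use it only when this ring is $\bz$ or $\bz[i]$. All these objects are defined in terms of $(\tilde G,N,\psi)$, so Lemma \ref{kernel} gives the following.

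\begin{prop}\label{inv}
Let $\tilde G,\tilde G'$ come from two curves as in Lemma \ref{kernel}, with the same $r$. An isomorphism $\tilde G\to\tilde G'$ induces an automorphism $\theta$ of $\bff_r$, a bijection $\psi\mapsto\psi'$ between invariant characters with $\psi(N)=\psi'(N')$, and linear isomorphisms $T:H_\psi\to H_{\psi'}$ which identify the lattices and satisfy
$T\,\nabla_\psi\,T^{-1}=\nabla_{\psi'}\circ\theta$.
\end{prop}

For $t\in\bc^*$, let $\psi_t$ be the invariant character which sends every $g_j$ to $t$ and is trivial on $\bz^\nu$. Assume $t\neq1$. A $\psi_t$-cocycle on $\bff_n$ is given by arbitrary values $x_j=c(g_j)$, and the coboundaries are the constant vectors. The rule $(\tau\cdot c)(g):=c(g^\tau)$ defines a left action of $B_n$, the Burau representation, in which
\begin{equation}\label{burau1}
\sigma_j:\ (x_j,x_{j+1})\longmapsto(x_{j+1},\,tx_j+(1-t)x_{j+1}).
\end{equation}
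In the coordinates $z_j:=x_j-x_{j+1}$ of $H^1(\bff_n;\bc_{\psi_t})$ this reads
\begin{equation}\label{burau2}
\sigma_j:\ (z_{j-1},z_j,z_{j+1})\longmapsto(z_{j-1}+z_j,\,-tz_j,\,z_{j+1}+tz_j),
\end{equation}
the other coordinates being fixed. Since $t\neq1$, a cocycle on $N$ vanishes on the central factor $\bz^\nu$. Therefore $H_{\psi_t}$ is the subspace of $H^1(\bff_n;\bc_{\psi_t})$ given by the cocycles vanishing on $R$, and $\alpha_j$ acts on it as $\tau_j$.

\section{An affine representation of the braid group}\label{affine}

We specialize \eqref{burau2} to $n=4$ and $t=i$. The linear form
\[
w:=iz_1+(1+i)z_2+z_3
\]
is invariant. Hence $B_4$ acts by affine maps on the plane $\{w=1\}$. In the coordinates $u=(u_1,u_2):=(iz_1,\,z_3-w)$ the action is
\begin{align*}
\sigma_1(u)&=(-iu_1,\,u_2),\\
\sigma_2(u)&=u-\tfrac{1+i}2(u_1+u_2)(1,1),\\
\sigma_3(u)&=(u_1,\,-iu_2-1-i).
\end{align*}
The lattice $\bz[i]^3$ meets the plane $\{w=0\}$ in
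\[
\Lambda:=\{u\in\bz[i]^2\ :\ u_1\equiv u_2\bmod(1+i)\}.
\]
The first two maps are linear, and we denote them by $S_1,S_2$. They are unitary, have eigenvalues $1$ and $-i$, and preserve $\Lambda$.

We shall need the braids
\[
\delta:=\sigma_1\sigma_2\sigma_3,\qquad v:=\sigma_1\sigma_2\sigma_1^{-1},\qquad h:=\sigma_2\sigma_3\sigma_2^{-1}.
\]
Composing the maps above gives
\begin{align*}
\delta(u)&=(1,-1)-\tfrac{1+i}2(u_1-u_2,\,u_1+u_2),\\
\delta^2(u)&=(-iu_2-i,\ iu_1-1),\\
v^{\pm2}(u)&=(iu_2,\,-iu_1),\\
h^{\pm2}(u)&=(iu_2+1+i,\,-iu_1-1+i).
\end{align*}
Write $E_m(u):=m-u$. It follows that
\begin{equation}\label{points}
\delta^2v^{-2}\ \text{ acts as }E_{(-i,\,-1)},\qquad
\delta^2h^{-2}\ \text{ acts as }E_{(1,\,i-2)}.
\end{equation}

\section{An effective invariant of Nielsen classes}

Let $\bff_2=\langle a,b\rangle$. For $m\in\Lambda$ we define an affine action $\varphi_m$ of $\bff_2$ on $\bc^2$ by
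\[
\varphi_m(a):=S_2^{-1}E_m,\qquad \varphi_m(b):=E_mS_1^{-1}.
\]

\begin{dfn}
Two affine actions $\varphi,\varphi'$ of $\bff_2$ on $\bc^2$ are \emph{equivalent} if $T\varphi T^{-1}=\varphi'\circ\theta$ for some $\theta\in\aut\bff_2$ and some complex affine map $T$ whose linear part maps $\Lambda$ onto itself.
\end{dfn}

The purpose of this section is to prove the following statement, where $|m|^2=|m_1|^2+|m_2|^2$.

\begin{prop}\label{nielsen}
If $\varphi_m$ and $\varphi_{m'}$ are equivalent, then $|m|^2\equiv|m'|^2\pmod 8$.
\end{prop}

The linear part $\rho$ of $\varphi_m$ does not depend on $m$, since $\rho(a)=-S_2^{-1}$ and $\rho(b)=-S_1^{-1}$. These two unitary matrices have determinant $i$ and act on the sphere $\bp^1$ as quarter-turns about perpendicular axes. So $W:=\rho(\bff_2)$ is a finite irreducible group, whose projective image is the octahedral group $\Sigma_4$. An element of $W$ gives an odd permutation exactly when its determinant is $\pm i$. We call the elements of $\bff_2$ \emph{odd} or \emph{even} accordingly.

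Recall that an element of $\bff_2$ is \emph{primitive} if it belongs to a basis.

\begin{lema}\label{orders}
If $b'\in\bff_2$ is primitive, then $\rho(b')$ is of one of the following types, where $\omega=e^{2\pi i/3}$.
\[
\begin{array}{|c|c|c|c|}\hline
\text{image in }\Sigma_4&\det&\text{eigenvalues}&\text{order}\\ \hline
4\text{-cycle}&\pm i&\lambda,\ i\lambda\quad(\lambda^4=1)&4\\
\text{transposition}&\pm i&\lambda,\ -\lambda\quad(\lambda^4=-1)&8\\
3\text{-cycle}&1&\pm(\omega,\ \omega^2)&3\text{ or }6\\
3\text{-cycle}&-1&\pm i(\omega,\ \omega^2)&12\\ \hline
\end{array}
\]
If $k$ is the order of $\rho(b')$, then $\varphi_m(b')^k$ is a translation by a vector of $I:=(2+2i)\Lambda$.
\end{lema}

\begin{proof}
A generating pair of $\Sigma_4$ contains no element of the normal Klein subgroup, since the quotient $\Sigma_3$ is not cyclic. The remaining conjugacy classes prescribe the ratio of the eigenvalues, and the determinant prescribes their product. This gives the table.

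Write $\varphi_m(b')(u)=Lu+u_0$, with $u_0\in\Lambda$. Its $k$-th power is the translation by $(1+L+\dots+L^{k-1})u_0$. This vector vanishes unless $1$ is an eigenvalue of $L$. In that case the other eigenvalue is $\iota=\pm i$, we have $k=4$, and $1+L+L^2+L^3=2(1+\iota)(L-\iota)$ maps $\Lambda$ into $I$.
\end{proof}

By Nielsen's theorem, abelianization identifies $\operatorname{Out}\bff_2$ with $GL(2;\bz)$, and conjugacy classes of primitive elements with primitive vectors of $\bz^2$; see \cite[Chapter I, \S4]{ls}. Let $\Gamma\subset SL(2;\bz)$ consist of the classes of those $\theta$ for which the representations $\rho\circ\theta$ and $\rho$ are isomorphic. It is a subgroup of finite index, because $W$ is finite.

By a \emph{twist} we mean an automorphism given in some basis $(a',b')$ by
\[
a'\mapsto a'b'^{\,k},\qquad b'\mapsto b',\qquad k=\text{the order of }\rho(b').
\]

\begin{lema}\label{genus}
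The group $\Gamma$ is generated by the classes of the twists.
\end{lema}

\begin{proof}
The group $\Gamma$ fixes the epimorphism $\det\rho:\bz^2\to\langle i\rangle$. So it is conjugate to a subgroup of $\Gamma_1(4)$, which is torsion-free. Thus $\Gamma$ acts freely on the upper half-plane. Let $Y$ be the closed orientable surface obtained by adding the cusps to the quotient. The Farey tessellation descends to a decomposition of $Y$ into triangles. Its vertices are represented by primitive elements, and its triangles by triples $\{a',b',a'b'\}$ with $(a',b')$ a basis. Every triangle has exactly one even vertex.

\smallbreak
\emph{The cusps.} Fix a basis $(a',b')$ and put $A=\rho(a')$, $B=\rho(b')$. The stabilizer of the vertex $b'$ in $SL(2;\bz)$ consists of the classes of
\[
(a',b')\mapsto(a'b'^{\,k},\,b')\quad\text{and}\quad
(a',b')\mapsto(a'^{-1}b'^{\,k},\,b'^{-1}),\qquad k\in\bz .
\]

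Suppose that a map of the second kind lies in $\Gamma$. Then $(\det B)^2=1$, so $b'$ is even and $a'$ is odd. Also $(\det B)^k=(\det A)^2=-1$, so $\det B=-1$. By the table, $\tr B=\pm i\neq\tr B^{-1}$, a contradiction.

Suppose that a map of the first kind lies in $\Gamma$. Then $\tr(AB^{k+j})=\tr(AB^j)$ for all $j$. Take an orthonormal eigenbasis of $B$, with eigenvalues $\lambda_1\neq\lambda_2$. The equalities give
\[
A_{11}(\lambda_1^k-1)=A_{22}(\lambda_2^k-1)=0.
\]
If one diagonal entry of the unitary matrix $A$ vanished, both would, and the projective image of $W$ would be dihedral. Hence $B^k=1$.

We conclude that the stabilizer of $b'$ in $\Gamma$ is generated by a twist, and that the valence of the corresponding vertex of $Y$ is the order of $\rho(b')$.

\smallbreak
\emph{The genus.} Denoting by $k_1,k_2,k_3$ the valences of the vertices of a triangle, we have
\[
\chi(Y)=\sum_{\text{triangles}}\Bigl(\frac1{k_1}+\frac1{k_2}+\frac1{k_3}-\frac12\Bigr).
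\]
We group the triangles according to their even vertex. Let $b'$ be an even vertex, of valence $k\in\{3,6,12\}$. Its consecutive neighbours are the elements $a'b'^{\,j}$.

We may suppose that $b'$ maps to $(1\,2\,3)\in\Sigma_4$. The nine odd permutations which move the letter $4$ form three left cosets of $\langle(1\,2\,3)\rangle$. Each coset consists of one transposition and two $4$-cycles. As $a'$ and $b'$ generate, $a'$ maps into one of these cosets. So the valences of the neighbours of $b'$ repeat the pattern $4,4,8$, and the $k$ triangles at $b'$ contribute
\[
1+\frac{2k}3\Bigl(\frac14+\frac14+\frac18\Bigr)-\frac k2=1-\frac k{12}\ \geq 0 .
\]
The inequality is strict at the vertex $ab^{-1}$, since $\det\rho(ab^{-1})=1$. Therefore $\chi(Y)>0$ and $Y$ is a sphere. The fundamental group of a punctured sphere is generated by loops around the punctures, so $\Gamma$ is generated by the stabilizers of the vertices.
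\end{proof}

\begin{proof}[Proof of Proposition \ref{nielsen}]
Let $T\varphi_mT^{-1}=\varphi_{m'}\circ\theta$. Conjugation by $S:=S_1S_2S_1$ interchanges $S_1$ and $S_2$. Hence conjugation by $SE_m$ takes $(\varphi_m(b),\varphi_m(a))$ to $(\varphi_{Sm}(a),\varphi_{Sm}(b))$. Since $|Sm|=|m|$, we may replace $m$ by $Sm$ if necessary and assume that $\theta$ has determinant $1$.

Taking linear parts shows that the class of $\theta$ lies in $\Gamma$. An inner automorphism can be absorbed into $T$, so by Lemma \ref{genus} we may assume that $\theta$ is a product of twists and their inverses. By Lemma \ref{orders}, every twist fixes the homomorphism $\bff_2\to(\Lambda/I)\rtimes W$ induced by $\varphi_{m'}$. Consequently $T\varphi_mT^{-1}$ and $\varphi_{m'}$ have the same linear part, and their translation parts agree modulo $I$.

By Schur's lemma, $T(u)=\lambda u+c$ for a scalar $\lambda$, and $\lambda$ is a unit of $\bz[i]$ because $\lambda\Lambda=\Lambda$. Both $\varphi_m(ab)$ and $\varphi_{m'}(ab)$ are equal to the linear map $M:=(S_1S_2)^{-1}$, so $(1-M)c\in I$. Now $\tr M=i$ and $\det M=-1$. Thus $\det(1-M)=-i$ is a unit, $1-M$ is an automorphism of $I$, and $c\in I$. Comparing the translation parts at $b$, we get
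\[
m'=\lambda m+(2+2i)u\qquad\text{for some }u\in\Lambda.
\]
The Hermitian product of two vectors of $\Lambda$ is divisible by $1+i$. Hence
\[
|m'|^2-|m|^2=2\operatorname{Re}\bigl((2+2i)\langle u,\lambda m\rangle\bigr)+8|u|^2\in8\bz.\qedhere
\]
\end{proof}

\section{The curves of degree seven}

Put $p:=\beta-2$ and $q:=10+7\beta$. For both values of $\beta$ we have $p<q$, $p^2+4p+2=0$ and $p^3q=-4$. Substitution gives
\begin{equation}\label{lines}
F_\beta(\pm i,y,1)=(y-1\mp i)^4,\qquad F_\beta(5/\beta,y,1)=(y-p)^3(y-q).
\end{equation}
We send the component $\beta x=5z$ of $\cc_\beta$ to infinity, using the chart $(s,y)\mapsto[(1+5s)/\beta:y:s]$. The quartic becomes the horizontal curve $\cd_\beta$ defined by
\begin{equation}\label{f}
f(s,y)=(y-ps)^3(y-qs)-2\beta y\,(y^2+7sy+2s^2+y).
\end{equation}
The lines $x=\pm iz$ become the vertical lines over the two non-real points $(-5\pm i\sqrt2)/27$. We call these points $s_+$ and $s_-$, with $s_+$ in the upper half-plane.

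\smallbreak
The roots of $f$ near $s=0$ and $s=\infty$ are read off from \eqref{f}.
\begin{enumerate}
\item[(a)] As $s\to0$, two roots tend to the solutions of $y^2-2\beta y-2\beta=0$. The other two are $\eta s^2+O(s^3)$, where $\eta^2+2\eta+\beta=0$. So the origin is a tacnode. Let $s\neq0$ be real and small. If $\beta=\sqrt2$, the first two roots are real, of opposite signs, and the small roots are not real. If $\beta=-\sqrt2$, the small roots are real and the other two are not.
\item[(b)] As $s\to\infty$, one of the four values of $\xi:=y/s$ tends to $q$. The other three satisfy
\[
(\xi-p)^3\sim-\frac{6\beta p^2}{(q-p)\,s}.
\]
\end{enumerate}
By (b), three differences of roots grow like $s$ and three like $s^{2/3}$, so the discriminant of $f$ with respect to $y$ has degree $10$. It vanishes to order $4$ at $0$ by (a), and to order at least $3$ at each of $s_\pm$ by \eqref{lines}. Hence $0,s_+,s_-$ are its only zeros.

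\smallbreak
Take a small base point $\varepsilon>0$. Let $\gamma_0$ be the circle $|s|=\varepsilon$, and let $\gamma_\pm$ be the boundary of the half-annulus $\{\varepsilon\leq|s|\leq1/\varepsilon,\ \pm\operatorname{Im}s\geq0\}$, all run counterclockwise. They form a basis of meridians of $\pi_1(\bc\setminus\{0,s_+,s_-\})$.

Let $\calr\subset X_4$ be the set of configurations made of two real points and two non-real complex conjugate points. It is contractible. So every path in $X_4$ with both ends in $\calr$ defines a braid based at $\{-i,-1,i,1\}$. We take for $\sigma_1,\sigma_2,\sigma_3$ the half-twists along $[-i,-1]$, $[-1,i]$ and $[i,1]$. The braid $\delta$ of \S\ref{affine} is then the rotation by $\pi/2$, while $v$ and $h$ are the half-twists along the diagonals $[-i,i]$ and $[-1,1]$. Both $v$ and $h$ commute with $\delta^2$.

\begin{prop}\label{monodromy}
The braid monodromy of $\cd_\beta$ is given by the following table.
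\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
&\gamma_+&\gamma_-&\gamma_0\\ \hline
\beta=\sqrt2&\sigma_2^{-1}\delta^2v^{-2}&\delta^2v^{-2}\sigma_1^{-1}&v^4\\
\beta=-\sqrt2&\sigma_1^{-1}\delta^2h^{-2}&\delta^2h^{-2}\sigma_2^{-1}&h^4\\ \hline
\end{array}
\]
\end{prop}

\begin{proof}
Put $e:=v$ if $\beta=\sqrt2$, and $e:=h$ if $\beta=-\sqrt2$. By (a), and since the discriminant has no other real zero, the roots of $f$ form a configuration in $\calr$ for every real $s\neq0$. So the real segments of our loops contribute nothing.

By (a), along $\gamma_0$ the two small roots make two full turns around each other while the other roots barely move. This is the braid $e^4$. In the same way, the small semicircle of $\gamma_+$, which is run clockwise, gives $e^{-2}$.

On the large semicircle of $\gamma_+$ we have $y=s\xi$. Its braid is therefore the motion of the four values of $\xi$, followed by the rotation $\delta^2$ through the angle $\pi$. By (b), three values of $\xi$ form, up to a negligible error, a small equilateral triangle centered at $p$ which turns by $-\pi/3$. The fourth stays near $q$, far to the right.

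If $\beta=\sqrt2$, the vertices of the triangle start in the directions $-1$ and $e^{\pm i\pi/3}$. The real vertex rises into the upper half-plane, the upper vertex descends to the real axis, and the lower vertex stays below it. This is the clockwise half-twist of the left and upper points, namely $\sigma_2^{-1}$. If $\beta=-\sqrt2$, the initial directions are $1$ and $e^{\pm2i\pi/3}$. The real vertex is then exchanged clockwise with the lower one, which gives $\sigma_1^{-1}$. This proves the column of $\gamma_+$.

Finally, $\gamma_-$ is the inverse of the complex conjugate of $\gamma_+$, and $f$ is real. Complex conjugation acts on braids by $\sigma_1\mapsto\sigma_2^{-1}$, $\sigma_2\mapsto\sigma_1^{-1}$, $\delta\mapsto\delta^{-1}$ and $e\mapsto e^{-1}$. This gives the column of $\gamma_-$.
\end{proof}

The braid of $\gamma_+$ permutes the four strands cyclically, so $\cd_\beta$ is irreducible. The group $G(\cc_\beta)$ is given by \eqref{zvk} with $n=4$ and $r=2$, the subgroup $R$ coming from the braid $e^4$. Thus \S2 applies to $\tilde G_\beta:=G(\cc_\beta)\times\bz^\nu$.

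\begin{lema}\label{chars}
The only invariant characters $\psi$ of $N\subset\tilde G_\beta$ with $\dim H_\psi=3$ are $\psi_i$ and $\psi_{-i}$. Moreover, $H_{\psi_i}=H^1(\bff_4;\bc_{\psi_i})$, and its lattice is $\bz[i]^3$ in the coordinates $z_1,z_2,z_3$.
\end{lema}

\begin{proof}
A central element $\alpha\in N$ acts on $H_\psi$ both trivially and as $\psi(\alpha)^{-1}$. So $H_\psi=0$ unless $\psi$ is trivial on $\bz^\nu$. As the $g_j$ are conjugate in $\tilde G_\beta$, only the characters $\psi_t$ remain. For $t=1$ the dimension is $4+\nu$, since $e^4$ is a pure braid.

Let $t\neq1$. If $\dim H_{\psi_t}=3$, then $e^4$ acts trivially on $H^1(\bff_4;\bc_{\psi_t})$, and so does its conjugate $\sigma_1^4$. By \eqref{burau2}, $\sigma_1^4$ sends $z_2$ to $z_2+t(1-t)(1+t^2)z_1$. Hence $t=\pm i$.

Conversely, let $t=\pm i$. The map \eqref{burau1} has eigenvalues $1$ and $-t$, so $e^4$ fixes every cocycle on $\bff_4$. Consider the elements of $\ker\psi_t\subset\bff_4$ on which all cocycles vanish. They form a normal $B_4$-stable subgroup which contains the elements $g_k^{-1}g_k^{e^4}$, and therefore contains $R$. So every cocycle descends to $\bff_4/R$.
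\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is an isomorphism $\tilde G_{\sqrt2}\to\tilde G_{-\sqrt2}$. By Proposition \ref{inv} and Lemma \ref{chars}, it takes $\psi_i$ to $\psi_{i}$ or $\psi_{-i}$. The curves are real, and complex conjugation sends meridians to inverses of meridians. It thus induces an automorphism of $\tilde G_\beta$ which exchanges these two characters. So we may assume that $\psi_i$ corresponds to $\psi_i$.

By Proposition \ref{monodromy} and \eqref{points}, the loops $\gamma_+,\gamma_-$ act on the plane $\{w=1\}\subset H_{\psi_i}$ as
\[
\begin{array}{llll}
S_2^{-1}E_m,&E_mS_1^{-1},&m=(-i,-1),&\text{if }\beta=\sqrt2,\\[2pt]
S_1^{-1}E_{m'},&E_{m'}S_2^{-1},&m'=(1,i-2),&\text{if }\beta=-\sqrt2.
\end{array}
\]
The first action is $\varphi_m$. The second becomes $\varphi_{m'}$ after interchanging the generators and conjugating by $E_{m'}$.

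Proposition \ref{inv} provides $T\in GL(3;\bz[i])$ which conjugates the two projective representations, up to an automorphism of $\bff_2$. In both of them $\{w=0\}$ is the only invariant plane of $\bc^3$, because a second one would meet it in a line invariant under the irreducible group $W$. So $T$ preserves this plane and multiplies $w$ by a unit of $\bz[i]$. Dividing $T$ by that unit, we obtain an affine map of $\{w=1\}$ whose linear part maps $\Lambda$ onto itself.

Hence $\varphi_m$ and $\varphi_{m'}$ are equivalent. But $|m|^2=2$ and $|m'|^2=6$, which contradicts Proposition \ref{nielsen}.
\end{proof}

\section{Curves of other degrees}

We begin with the lower bound in Theorem \ref{range}.

\begin{prop}\label{sextics}
Let $\cc$ be a sextic such that $G(\cc)$ maps onto $\bff_2$. Then $(\bp^2,\cc)$ is homeomorphic to $(\bp^2,\cc')$ for every conjugate $\cc'$ of $\cc$.
\end{prop}

\begin{proof}
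The embedded topological type is constant in a connected equisingular family. So it is enough to place $\cc$, after a projective transformation, in such a family which is stable under $\aut\bc$.

By Arapura's theorem \cite[\S V]{ar}, an epimorphism $G(\cc)\to\bff_2$ yields a morphism with connected general fiber from $\bp^2\setminus\cc$ to $\bp^1$ minus three points. In other words, there is a pencil of curves of some degree $n$, with irreducible general member, three of whose members are supported on $\cc$. Let $d_1,d_2,d_3$ be the degrees of their supports.

The degree of the foliation defined by the pencil is its number of tangencies with a general line. By the Riemann--Hurwitz formula this is at most
\[
2n-2-\sum_j(n-d_j)=d_1+d_2+d_3-n-2\leq4-n.
\]
A foliation of degree $0$ is a pencil of lines. Hence $n\leq3$.

\smallbreak
\emph{Case $n=3$.} The foliation has degree $1$ and $d_1+d_2+d_3=6$. The leaves are orbits of a one-parameter subgroup of $PGL(3;\bc)$. Its Zariski closure preserves an irreducible cubic, so it has dimension one. It is not unipotent, since the orbits would then lie on lines or conics. Diagonalizing it, we find the pencil $\langle x^3,y^2z\rangle$. So $\cc$ is projectively equivalent to $xyz(x^3-y^2z)=0$.

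\smallbreak
\emph{Case $n=2$.} Each of the five projective types of pencils containing a smooth conic is defined over $\bq$, together with its singular members. If $\cc$ is the union of the three members, we let the smooth ones move in the pencil.

Otherwise one member is a double line and $\cc$ contains a further line $L$. The pencil is $\langle z^2,xy\rangle$ or $\langle z^2,yz-x^2\rangle$, and one of its automorphisms moves $L$ to a line defined over $\bq$. Either all the smooth members are tangent to $L$, or at most one is, and that one is defined over $\bq$. Keeping this exceptional member fixed if it occurs in $\cc$, we let the other smooth members move.

\smallbreak
\emph{Case $n=1$.} Here $\cc$ consists of three lines through $[0:1:0]$ and a reduced cubic $\cd$ with equation $a_0y^3+a_1y^2+a_2y+a_3=0$, where $a_j$ is a form of degree $j$ in $x,z$. We regard the three lines as marked points of $\bp^1$.

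\smallbreak
(i) Let $a_0=a_1=0$. The singularities of $\cc$ depend only on the multiplicities of the roots of $a_2$ and $a_3$, and on the coincidences among these roots and the marked points. Fixing these data gives a connected family.

\smallbreak
(ii) Let $a_0=0\neq a_1$. Up to a change $y\mapsto\pm y+\ell(x,z)$, the cubic is determined by $a_1$ and by $a_2^2-4a_1a_3$, which is an arbitrary non-zero quartic form. We argue as in (i) with the roots of these two forms.

\smallbreak
(iii) Let $a_0\neq0$ and let $\cd$ be smooth. We may take $a_0=1$ and $a_1=0$, and fix the marked points at $0,1,\infty$. The values of $a_2$ and $a_3$ at these points are six independent linear forms in the coefficients. Being a transversal line, a simple tangent or a flex tangent confines the corresponding pair of values to an irreducible subset of $\bc^2$. Smoothness of $\cd$ is an open condition, so the family is irreducible.

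\smallbreak
(iv) Let $a_0\neq0$ and let $\cd$ be singular, say at $[0:0:1]$. Its equation is $z\,c_2(x,y)=c_3(x,y)$. If $c_2=0$, then $\cc$ consists of two triples of concurrent lines, and we only have to prescribe whether the line joining the two centers is a component.

If $c_2\neq0$, the function $z/x$ on $\cd$ is given by the rational function $\mu=c_3/(xc_2)$ on $\bp^1$, of degree $k\leq3$. The curve $\cc$ is determined by $\mu$, three marked values, and $4-k$ distinguished points of the source: the pole $x=0$ and the common roots of $c_2$ and $c_3$. Its singularities depend only on the ramification type of $\mu$, the ramification indices at the distinguished points, and the coincidences among the images of these points, the critical values and the marked values.

Fixing these data gives a connected family. Indeed, the rational functions of degree at most $3$ with given ramification type and labeled critical values form a connected space. The only type for which the cover is not determined by the critical values is that of four simple branch points, and there the pure braid group permutes the four covers transitively. Next, a distinguished point either moves freely on the source, or lies over a critical value or over the image of the other distinguished point (when $k=2$). In the last two situations it is determined by the data. Finally, the marked values which are not yet determined move freely.

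\smallbreak
All these families are defined by conditions stable under $\aut\bc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
In degree at most $5$ the combinatorics of a curve determines its isotopy type \cite{deg}. Degree $6$ is excluded by Proposition \ref{sextics}, and degree $7$ is covered by Theorem \ref{main}.

Let $d>7$. Choose a smooth curve $Z$ of degree $d-7$, defined over $\bq$ and transversal to both curves $\cc_\beta$. By the theorem of Oka and Sakamoto \cite{os}, if two affine curves of degrees $d'$ and $d''$ meet in $d'd''$ distinct points, the group of the complement of their union in $\bc^2$ is the product of the two groups. We apply it in the chart of \S5, where $\pi_1(\bc^2\setminus Z)=\bz$. We get $G(\cc_\beta\cup Z)\cong G(\cc_\beta)\times\bz$, and Theorem \ref{main} with $\nu=1$ ends the proof.
\end{proof}

We finish with the curves of degree $12$, for which we use the following data from \cite[\S6]{acc}. Each complement is that of a horizontal curve in $\bc^2$ together with all five of its non-transversal vertical lines. The curve has horizontal degree $3$ and two components. The local braids are conjugate to $\sigma_1^8,\sigma_1^4,\sigma_1^3,\sigma_1^2,\sigma_1$. The first three occur over $s=(90+9\beta)/98$, $s=0$ and $s=1$, respectively. The equations show that, as $s\to\infty$, one root grows like $s^4$ and the other two like $s$.

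\begin{proof}[Proof of Theorem \ref{twelve}]
Proposition \ref{inv} applies with $r=5$, $\nu=0$ and $N=\bff_3$. By \eqref{burau2}, $\nabla_{\psi_{-1}}$ is the braid monodromy followed by the standard map $B_3\to PSL(2;\bz)$. This is the monodromy of the family of elliptic curves branched at the three roots and at infinity. Its image $\Gamma_\beta$ is infinite.

For any other invariant character with values in $\{\pm1\}$, the associated cover of the fiber has genus $0$. Its homology is generated by loops around the punctures, so the monodromy is finite. An isomorphism of the groups must therefore respect $\psi_{-1}$, and it makes $\Gamma_{\sqrt2}$ and $\Gamma_{-\sqrt2}$ conjugate in $PGL(2;\bz)$.

Consider the $j$-invariant of the family. It has poles of orders $8,4,3,2,1$ at the five special values. The discriminant has degree $18$ and the Weierstrass coefficient $g_2$ has degree $8$, so there is also a pole of order $6$ at infinity. Thus $\deg j=24$.

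The ramification indices of $j$ over $0$ and $1728$ are multiples of $3$ and $2$, respectively. So the fibers over $\infty$, $0$ and $1728$ contribute at least $18+16+12=46$ to the Riemann--Hurwitz formula, which is the whole ramification. It follows that the indices are exactly $3$ and $2$ and that there are no other critical values. Hence $j$ identifies the $s$-line minus the five special values with the quotient of the upper half-plane by $\Gamma_\beta$, the widths of the cusps being the orders of the poles.

A conjugation in $PGL(2;\bz)$ would now give a holomorphic or antiholomorphic automorphism of $\bp^1$ matching the poles of equal order. It would fix $0$, $1$ and $\infty$, and hence every real point. But it would have to send $(90+9\sqrt2)/98$ to $(90-9\sqrt2)/98$, which is impossible.
\end{proof}

\end{document}
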